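\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,enumitem,hyperref}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rnn}{\mathbb{R}_{\geq 0}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\blam}{\bm{\lambda}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bdelta}{\bm{\delta}}
\newcommand{\sinit}{s_{in}}
\newcommand{\pinit}{p_{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ssupp}{\operatorname{state-supp}}
\newcommand{\hit}{\operatorname{hit}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ach}{\mathsf{Ach}}
\newcommand{\Mar}{\mathsf{Mar}}
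\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EC}{\ensuremath{(\exists,\land)}}
\newcommand{\UD}{\ensuremath{(\forall,\lor)}}

\begin{document}
\title{Certificates and Witnesses for Mixed Multi-Objective Queries:
Exact Supports, Optimal Size and Polynomial Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Certificates and Witnesses for Mixed Multi-Objective Queries}
\institute{}
\maketitle

\begin{abstract}
A Farkas certificate proves a query on a Markov decision process (MDP) by solving a system of linear inequalities, and its support is a witnessing subsystem. For multi-objective queries, Baier, Chau and Kl\"uppelholz established this correspondence for reachability in MDPs of a special form and, separately, for mean-payoff. We prove it for \emph{all} MDPs and for existential and universal queries that freely mix reachability, invariants, Boolean combinations of B\"uchi conditions, and lim\,inf and lim\,sup mean-payoffs. Our systems have size $2^d$ times a polynomial, where $d$ counts the state sets whose visits must be tracked. We show unconditionally that linear certificates need size $2^{d-o(d)}$ in the worst case. Nevertheless, queries can be decided, and minimal witnesses and their certificates computed, in polynomial space. In particular, multi-objective reachability with non-absorbing targets, previously known to be \PSPACE-hard and in \textsf{EXPTIME}, is \PSPACE-complete.
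\end{abstract}

\section{Introduction}
The answer of a probabilistic model checker is only as reliable as its code. A \emph{certifying algorithm} \cite{mcconnell} therefore supplies a certificate that a much simpler program can check. For reachability in Markov decision processes (MDPs), Funke, Jantsch and Baier \cite{funke} showed that solutions of the classical linear programs (LPs) \cite{kallenberg}, called \emph{Farkas certificates}, serve a second purpose. Their supports describe the \emph{witnessing subsystems} \cite{wimmer}, the parts of the MDP that meet the bound on their own.

\emph{Multi-objective queries} ask whether some scheduler meets all of several bounds, or whether every scheduler meets at least one. Their LP characterizations go back to \cite{etessami,forejt11} for reachability and $\omega$-regular objectives and to \cite{brazdil} for mean-payoff. Baier, Chau and Kl\"uppelholz \cite{bck} carried the correspondence between certificates and subsystems over to this setting. Their Theorem~2 requires absorbing targets and, for universal queries, the absence of other end components. General reachability and invariant queries are reduced to this case by a product and a quotient by maximal end components (MECs), and the transfer back does not preserve minimality. Their Theorem~3 treats mean-payoff separately, with lim\,inf for existential and lim\,sup for universal queries. The journal version \cite{bck-journal} adds percentile queries. The subsequent work \cite{omega} certifies $\omega$-regular queries by combining certificates for the MEC decomposition, for acceptance in end components and for reachability in the quotient. It also computes minimal subsystems for these queries by mixed-integer programming, but does not cover mean-payoff.

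These constructions are exponential in the number of non-absorbing target sets. Randour, Raskin and Sankur \cite{rrs} proved that multi-objective reachability is \PSPACE-complete when all bounds equal $1$. For general bounds, the best upper bound has been \textsf{EXPTIME}. The missing \PSPACE{} bound is pointed out in \cite[Section~3.1]{delgrange}, and the same gap is recorded for relational reachability properties in \cite[Table~1]{gerlach}.

This paper removes the restrictions in the two theorems of \cite{bck} and determines the size of the certificates and the complexity of the witnesses. Complete proofs are given in the Appendix.

\medskip
\noindent\textbf{Contributions.}
\begin{itemize}
\item For every MDP and every query that mixes the objectives above, we give one explicit linear system whose supports describe exactly the witnessing subsystems of the \emph{original} MDP (Theorem~\ref{thm:main}). No MEC decomposition is needed, and strict and non-strict bounds may be combined.
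\item Deciding such queries and minimizing their witnesses is \PSPACE-complete, and certificates can be printed with polynomial work space (Theorem~\ref{thm:pspace}). The upper bound is new already for pure reachability queries.
\item The factor $2^d$ in the size of our systems is optimal up to a term $o(d)$ in the exponent, without any complexity assumption (Theorem~\ref{thm:lower}).
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}
\noindent\textbf{Notation and Farkas' lemma.}
Let $[k]=\{1,\dots,k\}$. For a condition $P$, the number $[P]$ is $1$ if $P$ holds and $0$ otherwise. Vectors are bold, $\bdelta_s$ is a unit vector, and $\bpsi(X)=\sum_{s\in X}\bpsi(s)$. Logarithms are binary. We use two forms of Farkas' lemma.

\begin{lemma}[{\cite[Corollaries 7.1h and 7.1k]{schrijver}}]
\label{lem:farkas}
\begin{enumerate}[label=(\roman*)]
\item An affine function is non-negative on a non-empty polyhedron if and only if it is the sum of a non-negative constant, a non-negative combination of the slacks of the defining inequalities, and a linear combination of the residuals of the defining equations.
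\item The system $\vect{G}\vect{u}<\vect{g}$, $\vect{G}'\vect{u}\le\vect{g}'$ is unsolvable if and only if there are $\vect{y},\vect{y}'\ge0$ with $\vect{G}^\top\vect{y}+\vect{G}'^\top\vect{y}'=0$ and $\vect{g}^\top\vect{y}+\vect{g}'^\top\vect{y}'\le0$, where $\vect{y}\ne0$ or the last inequality is strict.
\end{enumerate}
\end{lemma}

\noindent\textbf{Markov decision processes.}
An MDP $\N=(S,Act,\sinit,\vect{P})$ is finite, has rational transition probabilities, and has an enabled action in every state. Let $\En$ be the set of enabled state-action pairs. Define $\vect{A}\in\R^{\En\times S}$ by $\vect{A}((s,a),s')=[s=s']-\vect{P}(s,a,s')$, and put $\out(\vect{g})(s)=\sum_a\vect{g}(s,a)$ for $\vect{g}\in\R^\En$. A \emph{circulation} is a vector $\vect{g}\ge0$ with $\vect{A}^\top\vect{g}=0$. It is a \emph{unit} circulation if its entries sum to $1$.

Schedulers may use the history and randomize. By Kuhn's theorem, allowing them private random memory does not change the attainable distributions on paths. An \emph{end component} (EC) is a non-empty set $E\subseteq\En$ whose states $S(E)$ contain all successors of pairs in $E$ and are strongly connected by $E$. We need three standard facts.
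\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item The support of a circulation is a union of ECs with disjoint state sets, its \emph{components}. Every EC is the support of a unit circulation.
\item Under every scheduler, the set $\Inf(\pi)$ of pairs that occur infinitely often on the path $\pi$ is almost surely an EC \cite{dealfaro}.
\item If $\bpsi\in\R^S$ vanishes outside $S(E)$ for an EC $E$ and $\bpsi(S)\ge0$, then $\vect{A}^\top\vect{u}\le\bpsi$ for some $\vect{u}\ge0$ supported in $E$.
\end{enumerate}
Fact (E1) holds because circulations are invariant measures of memoryless schedulers. For (E3), the expected frequencies of the uniform scheduler of $E$, run from $s$ until it reaches $s'$, solve $\vect{A}^\top\vect{u}=\bdelta_s-\bdelta_{s'}$. These differences generate the cone of all vectors on $S(E)$ with sum zero.

\medskip
\noindent\textbf{Multi-objective queries.}
We consider $k$ \emph{objectives} $\vect{f}=(f_1,\dots,f_k)$, each mapping paths to $[0,1]$ and each of one of the following kinds:
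\begin{itemize}
\item the indicator of $\lozenge G_i$ (\emph{reachability}) or of $\square(S\setminus G_i)$ (\emph{invariant}), for $G_i\subseteq S$;
\item the indicator of an \emph{acceptance condition}, a Boolean formula $\varphi_i$ over the atoms $\square\lozenge F_1,\dots,\square\lozenge F_\ell$, where $F_1,\dots,F_\ell\subseteq S$ are the \emph{B\"uchi sets};
\item the lim\,inf or the lim\,sup of the averages $\frac1n\sum_{j<n}\vect{r}_i(s_j,a_j)$, for a rational reward vector $\vect{r}_i\in[0,1]^\En$ (\emph{mean-payoff}).
\end{itemize}
General rewards are rescaled affinely, with the smallest one mapped to $0$. If all states of $G_i$ are absorbing, then $f_i$ is a mean-payoff objective with rewards in $\{0,1\}$, and we count it as such. The remaining reachability and invariant objectives are $f_1,\dots,f_m$, and $d=m+\ell$. The \emph{complement} $1-f_i$ is again an objective.

Given rational bounds $\blam$ and relations ${\gtrsim_i}\in\{\ge,>\}$, the \emph{\EC-query} and the \emph{\UD-query} are
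\[
\exists\sigma\,.\,\textstyle\bigwedge_{i=1}^k\Exp^\sigma[f_i]\gtrsim_i\lambda_i
\qquad\text{and}\qquad
\forall\sigma\,.\,\textstyle\bigvee_{i=1}^k\Exp^\sigma[f_i]\gtrsim_i\lambda_i .
\]
Let $J$ be the set of indices with a non-strict bound. Upper bounds are expressed by complements. The negation of either query is a query of the other type for the complements.

\medskip
\noindent\textbf{Subsystems.}
For $\sinit\in S'\subseteq S$, the \emph{subsystem} $\N_{S'}$ redirects all transitions into $S\setminus S'$ to a new absorbing state $\bot$. This state lies in no reachability target, violates all invariants and acceptance conditions, and has reward $0$. Thus $\N_{S'}$ is again an MDP with objectives of the above kinds. It is \emph{witnessing} if it satisfies the query, which implies that $\N$ does. Its size is $|S'|$.

\section{Certificates and Witnesses for Mixed Queries}
\label{sec:cert}
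Fix $\N$ and $\vect{f}$. We split the payoff into a part collected along the way and a part collected in the limit. The main task is to describe the second part by a single polyhedral cone that works for all subsystems at once, although their ECs differ.

\subsection{Payoffs in End Components}
Let $\tau(s)=\{i\in[m]\mid s\in G_i\}$. The \emph{product} $\M$ has states $Q=S\times2^{[m]}$ and initial state $\pinit=(\sinit,\emptyset)$. Action $a$ leads from $(s,U)$ to $(s',U\cup\tau(s))$ with probability $\vect{P}(s,a,s')$. We identify paths of $\N$ with paths $p_0a_0p_1\dots$ of $\M$. On each path the second component stabilizes at a set $U_\infty$.

Define $\vect{c}(s,U)\in\{0,1\}^k$ to have entry $1$ exactly at the reachability objectives $i\in\tau(s)\setminus U$. Note that \emph{$\vect{c}$ vanishes on all ECs of $\M$}. For an objective $i$ that is not a mean-payoff, and for $\Gamma\subseteq[\ell]$, put
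\[
\beta_i(U,\Gamma)=
\begin{cases}
0&\text{for reachability,}\\
[i\notin U]&\text{for an invariant,}\\
[\varphi_i\text{ holds when exactly the atoms in }\Gamma\text{ do}]&\text{for acceptance.}
\end{cases}
\]
The \emph{tail payoff} $\vect{t}(\pi)$ has $i$th entry $f_i(\pi)$ for a mean-payoff objective and $\beta_i(U_\infty,\Gamma)$ otherwise, where $\Gamma$ indexes the B\"uchi sets visited infinitely often. If $\eta$ is the first position at which $\pi$ is outside $S'$, then the payoff of the corresponding path in $\N_{S'}$ is
\begin{equation}
\label{eq:split}
\vect{f}^{S'}(\pi)=\textstyle\sum_{j<\eta}\vect{c}(p_j)+[\eta=\infty]\,\vect{t}(\pi).
\end{equation}
So a query holds in $\N_{S'}$ if and only if it holds in $\N$ for the payoffs $\vect{f}^{S'}$. We also use \eqref{eq:split} for paths that start in other states of $\M$. Let
\[
\Ach(S')=\{\blam\in\R^k\mid\exists\sigma\,.\,\Exp^\sigma[\vect{f}^{S'}]\ge\blam\}.
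\]

As for graphs \cite{velner}, each lim\,sup objective gets its own circulation. Let $I$ consist of $0$ and the indices of the lim\,sup objectives. Put $I_i=I$ if $f_i$ is a lim\,inf objective and $I_i=\{i\}$ if it is a lim\,sup objective. An EC $E$ of $\N$ is \emph{compatible} with $U$ if $\tau(s)\subseteq U$ for all $s\in S(E)$. Write $\Gamma(E)=\{j\mid F_j\cap S(E)\neq\emptyset\}$. For compatible $U$ and $E$, let $W(U,E)$ be the polytope of all $\vect{v}\in\Rnn^k$ for which there are unit circulations $\bchi_h$, $h\in I$, supported in $E$, with
\[
\vect{v}(i)\le\vect{r}_i^\top\bchi_h\ \ (i\text{ mean-payoff},\ h\in I_i),
\qquad
\vect{v}(i)\le\beta_i(U,\Gamma(E))\ \ (\text{other }i).
\]
An \emph{option in $S'$} is a pair $((s,U),\vect{v})$ with $\vect{v}\in W(U,E)$ for some such $E$ with $s\in S(E)\subseteq S'$.

\begin{lemma}[Tail payoffs]
\label{lem:tail}
\begin{enumerate}[label=(\roman*)]
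\item Under every scheduler, almost surely $\vect{t}(\pi)\in W(U_\infty,\Inf(\pi))$.
\item If $\vect{v}\in W(U,E)$ and $s\in S(E)$, then some scheduler started in $(s,U)$ uses only pairs of $E$ and ensures $\vect{t}(\pi)\ge\vect{v}$ almost surely.
\end{enumerate}
\end{lemma}
\begin{proof}[Sketch]
Accumulation points of the empirical frequencies are circulations. Conversely, a scheduler can approximate the $\bchi_h$ in turn, in ever longer phases.
\end{proof}

\subsection{A Cone for the Options}
The inequalities defining $W(U,E)$ must hold in each EC separately. Summing them over several ECs is unsound, since a surplus in one could pay for a deficit in another. We express the separate conditions linearly by allowing a surplus to be transported only along a circulation. Flows have been used to detect ECs in mixed-integer programs before \cite{wimmer,delgrange}.

A \emph{mode} is a pair $(U,\Gamma)\in2^{[m]}\times2^{[\ell]}$. Each mode has non-negative variables $\bmu,\bnu_1,\dots,\bnu_k$ indexed by $S$, and non-negative variables $\vect{g}$ and $\bchi_h$, $h\in I$, indexed by the pairs $(s,a)$ with $\tau(s)\subseteq U$ and $\{j\mid s\in F_j\}\subseteq\Gamma$. We write $\bpsi\succeq\bpsi'$ for the constraints
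\[
\vect{A}^\top\vect{u}\le\bpsi-\bpsi',\qquad 0\le\vect{u}\le\vect{g},
\]
with a fresh vector $\vect{u}$ each time. With $\odot$ denoting the entrywise product and $\one_F$ the indicator vector of $F$, the constraints of the mode are:
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item $\vect{A}^\top\vect{g}=0$, $\vect{A}^\top\bchi_h=0$, $\bchi_h\le\vect{g}$ and $\bnu_i\le\bmu\le\out(\vect{g})$ for all $h$ and $i$;
\item $\bmu\succeq\out(\bchi_h)$ for all $h\in I$;
\item $\one_{F_j}\odot\out(\vect{g})\succeq\bmu$ for all $j\in\Gamma$;
\item $\out(\vect{r}_i\odot\bchi_h)\succeq\bnu_i$ for all mean-payoff objectives $i$ and $h\in I_i$, and $\bnu_i\le\beta_i(U,\Gamma)\,\bmu$ for all other $i$.
\end{enumerate}
Collect the variables of all modes in a vector $\vect{w}$, and write the resulting cone as $K=\{\vect{w}\ge0\mid\vect{B}\vect{w}\le0\}$. Define matrices $\vect{D}$ and $\vect{R}$ by
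\[
(\vect{D}\vect{w})(s,U)=\textstyle\sum_\Gamma\bmu^{U,\Gamma}(s),
\qquad
(\vect{R}\vect{w})(i)=\sum_{U,\Gamma}\bnu_i^{U,\Gamma}(S).
\]
Let $\ssupp(\vect{w})$ be the set of states $s$ with $\out(\vect{g})(s)>0$ in some mode.

\begin{lemma}[Cone of options]
\label{lem:cone}
For every $S'\subseteq S$, the set of all $(\vect{D}\vect{w},\vect{R}\vect{w})$ with $\vect{w}\in K$ and $\ssupp(\vect{w})\subseteq S'$ is the cone generated by the vectors $(\bdelta_p,\vect{v})$, where $(p,\vect{v})$ ranges over the options in $S'$.
\end{lemma}
\begin{proof}[Sketch]
The constraint $\bpsi\succeq\bpsi'$ gives $\bpsi(S(E))\ge\bpsi'(S(E))$ for each component $E$ of $\vect{g}$. The converse follows from (E3) after scaling $\vect{g}$.
\end{proof}

\begin{example}
Take a deterministic cycle $s_0\to s_1\to s_2\to s_0$ with additional loops at $s_0$ and $s_1$. Reward $\vect{r}_1$ is $1$ on the first loop, $\vect{r}_2$ is $1$ on the second, and all other rewards are $0$. Both lim\,sup averages can be made $1$ by alternating between the loops. The state $s_2$ lies on neither loop and is not needed to reach them, but every witness contains it. The cone detects this, because (K2) and (K4) force both loops into one component of $\vect{g}$.
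\end{example}

Lemmas~\ref{lem:tail} and~\ref{lem:cone} hold for arbitrary $0/1$-valued functions $\beta_i$. We may therefore replace $\beta_i$ by $1-\beta_i$ and $\vect{r}_i$ by $\one-\vect{r}_i$, and exchange lim\,inf with lim\,sup. The tail payoff then becomes $\one-\vect{t}$. We call the resulting options \emph{dual} and denote the matrices by $\bar{\vect{B}},\bar{\vect{D}},\bar{\vect{R}}$.

\subsection{Farkas Certificates and Witnessing Subsystems}
Let $\vect{A}_\M$ be the matrix $\vect{A}$ of the product, and let $\vect{C}$ be the matrix whose row $(p,a)$ is $\vect{c}(p)^\top$. The set $\mathcal{H}(\blam)$ of \emph{\EC-certificates} consists of all $(\vect{y},\vect{w})\ge0$ with
\begin{equation}
\label{eq:exists}
\vect{B}\vect{w}\le0,\qquad
\vect{A}_\M^\top\vect{y}+\vect{D}\vect{w}\le\bdelta_{\pinit},\qquad
\vect{C}^\top\vect{y}+\vect{R}\vect{w}\gtrsim\blam .
\end{equation}
The set $\mathcal{F}(\blam)$ of \emph{\UD-certificates} consists of all $(\vect{x},\vect{z},\vect{b})\ge0$, where $\vect{x}\in\R^Q$ and $\vect{z}\in\R^k$, with
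\begin{gather}
\vect{A}_\M\vect{x}\le\vect{C}\vect{z},\qquad
\bar{\vect{D}}^\top\bigl(\vect{x}-(\one^\top\vect{z})\one\bigr)+\bar{\vect{R}}^\top\vect{z}\le\bar{\vect{B}}^\top\vect{b},
\label{eq:forall}\\
\vect{x}(\pinit)\ge\blam^\top\vect{z},\qquad
\vect{x}(\pinit)+\vect{z}(J)>\blam^\top\vect{z}.
\label{eq:bound}
\end{gather}
Supports are projected to $\N$. The set $\ssupp(\vect{x})$ contains the states $s$ with $\vect{x}(s,U)>0$ for some $U$. The set $\ssupp(\vect{y},\vect{w})$ contains $\ssupp(\vect{w})$ and the states $s$ with $\vect{y}((s,U),a)>0$ for some $U$ and $a$.

\begin{theorem}[Certificates and subsystems]
\label{thm:main}
Let $\N$ be an arbitrary MDP with arbitrary objectives as in Section~\ref{sec:prelim}, and let $\sinit\in S'\subseteq S$.
\begin{enumerate}[label=(\roman*)]
\item $\N_{S'}$ satisfies the \EC-query if and only if some $(\vect{y},\vect{w})\in\mathcal{H}(\blam)$ has $\ssupp(\vect{y},\vect{w})\subseteq S'$.
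\item $\N_{S'}$ satisfies the \UD-query if and only if some $(\vect{x},\vect{z},\vect{b})\in\mathcal{F}(\blam)$ has $\ssupp(\vect{x})\subseteq S'$.
\end{enumerate}
Both systems have $O(2^{m+\ell}(k^2+\ell)|\En|)$ variables and inequalities.
\end{theorem}
\begin{proof}[Sketch]
In (i), the flow $\vect{y}$ leads to options, which are realized by Lemma~\ref{lem:tail}. In (ii), $\vect{x}$ is a lower bound on the $\vect{z}$-weighted payoff in $\N_{S'}$.
\end{proof}

For $S'=S$, the theorem says that the certificates are sound and complete. Certificates whose support together with $\sinit$ is smallest give minimal witnessing subsystems of $\N$ itself. For $d=0$ the systems have polynomial size. This case already contains the queries of \cite[Theorems~2 and~3]{bck}, now without any assumption on ECs and with either mean-payoff under either quantifier. General $\omega$-regular objectives are covered by applying the theorem to a product with deterministic automata and to the preimages of the sets $S'$.

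\section{Certificates and Witnesses in Polynomial Space}
\label{sec:pspace}
The product has exponentially many states, so it can have doubly exponentially many memoryless deterministic schedulers. We show that singly exponentially many suffice for all bounds $\blam$ together.

\begin{lemma}[Generating the achievable set]
\label{lem:list}
Given $\N$, $\vect{f}$ and $S'$ of total length $n$, one can print with polynomial work space rational vectors $\vect{v}^1,\dots,\vect{v}^N$, where $N\le2^{\poly(n)}$, such that $\Ach(S')=\conv\{\vect{v}^1,\dots,\vect{v}^N\}-\Rnn^k$.
\end{lemma}
\begin{proof}[Sketch]
As in \cite{forejt12}, we optimize weighted sums, with weights $\vect{z}\in\R^k$. We process the product by decreasing $|U|$. Once the choices for larger $|U|$ are fixed, the optimal choices on the next level depend only on the position of $\vect{z}$ relative to $2^{\poly(n)}$ hyperplanes. Since the dimension is only $k$, each of the $m+1$ levels multiplies the number of candidates by $2^{\poly(n)}$. A whole level can be computed in polynomial parallel time.
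\end{proof}
The passage from parallel time to space is classical \cite{borodin}. So is the enumeration of sign patterns in polynomial space, see e.g.\ \cite{koiran}.

\begin{theorem}[Complexity]
\label{thm:pspace}
For both \EC- and \UD-queries:
\begin{enumerate}[label=(\roman*)]
\item Deciding whether an MDP satisfies a query is \PSPACE-complete.
\item Deciding whether there is a witnessing subsystem of at most a given size is \PSPACE-complete.
\item If the query holds, then a minimal witnessing subsystem and a certificate supported in it can be printed with polynomial work space.
\end{enumerate}
\end{theorem}
The hardness is due to \cite{rrs}, and the upper bounds are our contribution. Applying (iii) to the query or to its negation gives a certifying verification algorithm in polynomial space. By (i), all satisfied queries have certificates of polynomial length, in some format checkable in polynomial time, if and only if $\textsf{NP}=\PSPACE$.

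\begin{remark}
After adding the complements to the objectives, the vectors $\Exp^\sigma[\vect{f}]$ are exactly the $\blam$ for which $(\blam,\one-\blam)$ is achievable. The final LP in the proof of (i) can therefore carry arbitrary linear constraints on the expectations. For example, deciding $\exists\sigma\,.\,\Pr^\sigma(\lozenge G_1)=\dots=\Pr^\sigma(\lozenge G_k)$, which is listed in \cite{gerlach} as \PSPACE-hard and in \textsf{EXPTIME}, is \PSPACE-complete.
\end{remark}

\section{Lower Bounds for Linear Certificates}
\label{sec:lower}
Fix an MDP and objectives. A \emph{linear certificate system} for the \EC-queries is a polyhedron in variables $(\blam,\vect{u})$ whose projection to $\blam$ is $\Ach(S)$. One for the \UD-queries is a polyhedron in variables $(\vect{z},t,\vect{u})$ such that, for every $\blam\in\R^k$, the query with strict bounds $\blam$ holds if and only if some point has $t>\blam^\top\vect{z}$. The \emph{size} is the number of inequalities. Equations are free, and the polyhedron may depend on the MDP and the objectives in any way. The systems of \cite{bck} and of Theorem~\ref{thm:main} have these forms.

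\begin{theorem}[Size of certificates]
\label{thm:lower}
Let $m,\ell\ge0$ with $d=m+\ell$ large. For each query type there are an MDP and objectives, of total size polynomial in $d$, with at most $m$ reachability or invariant objectives and at most $\ell$ B\"uchi sets, for which every linear certificate system has size at least
\[
2^{\,d-O(d\log\log d/\log d)} .
\]
For $\ell=0$, the MDP can be chosen acyclic apart from absorbing states, and all objectives can be reachability objectives for \EC{} and invariants for \UD. At most $m$ of them have a non-absorbing set $G_i$.
\end{theorem}

The proof embeds the following polytope. Let $n\ge2$, and let $\Omega$ be an alphabet with $q\ge2$ letters. A \emph{tuple} is $(i,i',\gamma,\gamma')$ with $1\le i<i'\le n$ and $\gamma,\gamma'\in\Omega$. For $\alpha\in\Omega^n$, let $\vect{e}_\alpha$ have entry $[\alpha_i=\gamma\text{ and }\alpha_{i'}=\gamma']$ at this tuple. Put $\Mar=\conv\{\vect{e}_\alpha\mid\alpha\in\Omega^n\}$.

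\begin{lemma}
\label{lem:marginal}
Every polyhedron that is mapped affinely onto $\Mar$ has at least $\bigl(q/(2\lceil\log q\rceil+2)\bigr)^n-1$ inequalities.
\end{lemma}
We use the rectangle covering method of \cite{yannakakis} with the squared inequalities of \cite{fiorini}, and extend the induction of Kaibel and Weltge \cite{kaibel} to large alphabets. Bounds of the form $q^{cn}$ for a constant $c>0$ are known for closely related polytopes \cite{gajarsky}. To match Theorem~\ref{thm:main} we need $c$ to tend to $1$.

\section{Conclusion}
Supports of Farkas certificates describe the witnessing subsystems of arbitrary MDPs for mixed multi-objective queries. The exponential factor in our systems is optimal up to lower-order terms in the exponent, yet queries and minimal witnesses are only \PSPACE-complete. We have not treated percentile or total-reward objectives, and we report no implementation. The lower bound uses polynomially many objectives besides those counted by $d$, and we do not know the optimal size in terms of $k$ alone.

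\appendix
\section{Proofs for Section~\ref{sec:cert}}

\subsection{Options}
\begin{proof}[of Lemma~\ref{lem:tail}]
(i) Let $\bm{\phi}_n\in\R^\En$ be the relative frequencies of the first $n$ pairs of $\pi$. For each state $s$, the sums $\sum_{j<n}([s_{j+1}=s]-\vect{P}(s_j,a_j,s))$ form a martingale with bounded increments, so they are almost surely $o(n)$. Hence $\vect{A}^\top\bm{\phi}_n\to0$, and every accumulation point of $(\bm{\phi}_n)$ is a unit circulation supported in $\Inf(\pi)$. By (E2), this set is an EC, and it is compatible with $U_\infty$.

Let $\bchi_0$ be any accumulation point. For each lim\,sup objective $i$, choose an accumulation point $\bchi_i$ with $\vect{r}_i^\top\bchi_i=f_i(\pi)$. A lim\,inf objective satisfies $f_i(\pi)\le\vect{r}_i^\top\bchi_h$ for every $h$. The remaining entries of $\vect{t}(\pi)$ equal $\beta_i(U_\infty,\Gamma(\Inf(\pi)))$.

(ii) Let $\bchi_h$ be the circulations for $\vect{v}$, and let $\vect{g}$ be a unit circulation with support $E$. Let $h(1),h(2),\dots$ run through $I$ cyclically. Put $\bchi^{(j)}=(1-1/j)\bchi_{h(j)}+\vect{g}/j$. The memoryless scheduler $\sigma_j$ that chooses actions proportionally to $\bchi^{(j)}$ induces an irreducible chain on $S(E)$, whose frequencies converge almost surely to $\bchi^{(j)}$. So there is $n_j$ such that, from every state of $E$, the following holds with probability at least $1-2^{-j}$: all pairs of $E$ occur within $n_j$ steps, and for all $n\ge n_j$ the frequencies of the first $n$ steps are within $1/j$ of $\bchi^{(j)}$.

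In phase $j=1,2,\dots$, play $\sigma_j$ for $L_j\ge j(n_j+n_{j+1}+L_1+\dots+L_{j-1})$ steps. By the Borel--Cantelli lemma, almost surely all but finitely many phases behave as described. Then $\Inf(\pi)=E$. At the end of phase $j$, the vector $\bm{\phi}_n$ is within $O(1/j)$ of $\bchi_{h(j)}$. Throughout phase $j+1$ it is within $O(1/j)$ of the segment from $\bchi_{h(j)}$ to $\bchi_{h(j+1)}$, because the first $n_{j+1}$ steps of that phase are negligible. Thus every $\bchi_h$ is an accumulation point, and all accumulation points lie in $\conv\{\bchi_h\mid h\in I\}$. Finally $U_\infty=U$ by compatibility, so $\vect{t}(\pi)\ge\vect{v}$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:cone}]
Let $\vect{w}\in K$ with $\ssupp(\vect{w})\subseteq S'$, and fix a mode $(U,\Gamma)$. By (K1), the vectors $\bmu$ and $\bnu_i$ vanish outside the components of $\vect{g}$. Let $E$ be a component. It is compatible with $U$, and $S(E)\subseteq S'$ and $\Gamma(E)\subseteq\Gamma$. If $0\le\vect{u}\le\vect{g}$, then $\vect{u}$ neither enters nor leaves $S(E)$, so $(\vect{A}^\top\vect{u})(S(E))=0$. Therefore $\bpsi\succeq\bpsi'$ implies $\bpsi(S(E))\ge\bpsi'(S(E))$.

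Put $M=\bmu(S(E))$. If $M=0$, then $E$ contributes nothing to $(\vect{D}\vect{w},\vect{R}\vect{w})$. Otherwise (K3) gives $\Gamma(E)=\Gamma$. By (K2), the restriction of $\bchi_h/M$ to $E$ is a circulation of mass at most $1$. Adding a circulation on $E$ makes it a unit circulation and decreases no reward. By (K4), the vector $\vect{v}=(\bnu_i(S(E))/M)_i$ lies in $W(U,E)$. The contribution of $E$ is $\sum_{s\in S(E)}\bmu(s)\,(\bdelta_{(s,U)},\vect{v})$, as required.

Conversely, since $K$ is a convex cone, it suffices to represent one option $((s,U),\vect{v})$, with its EC $E$ and circulations $\bchi_h$. Use only the mode $(U,\Gamma(E))$. Put $\bmu=\bdelta_s$ and $\bnu_i=\vect{v}(i)\bdelta_s$, and let $\vect{g}$ be a large circulation with support $E$. In every constraint $\bpsi\succeq\bpsi'$, the difference vanishes outside $S(E)$ and has a non-negative sum. By (E3) there is a suitable $\vect{u}\ge0$ supported in $E$. Scaling $\vect{g}$ up preserves these inequalities and achieves $\vect{u}\le\vect{g}$ and (K1). \qed
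\end{proof}

\subsection{Bounds and Policies}
Fix $S'$ and put $Q'=S'\times2^{[m]}$.

\begin{lemma}
\label{lem:bounds}
Let $\vect{x}\in\Rnn^Q$, $\vect{z}\in\Rnn^k$, and let $\sigma$ be a scheduler.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\vect{A}_\M\vect{x}\ge\vect{C}\vect{z}$ holds in all rows $(p,a)$ with $p\in Q'$, and that $\vect{x}(p)\ge\vect{z}^\top\vect{v}$ for all options $(p,\vect{v})$ in $S'$. Then $\vect{z}^\top\Exp^\sigma[\vect{f}^{S'}]\le\vect{x}(\pinit)$.
\item Suppose that $\vect{x}$ vanishes outside $Q'$, that $\vect{A}_\M\vect{x}\le\vect{C}\vect{z}$, and that $\vect{x}(p)\le\vect{z}^\top(\one-\vect{v})$ for all dual options $(p,\vect{v})$ in $S$. Then $\vect{z}^\top\Exp^\sigma[\vect{f}^{S'}]\ge\vect{x}(\pinit)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The process $X_n=\sum_{j<\min(n,\eta)}\vect{z}^\top\vect{c}(p_j)+\vect{x}(p_{\min(n,\eta)})$ is bounded. It is a supermartingale in (i) and a submartingale in (ii), so it has a limit $X_\infty$ almost surely. If $\eta<\infty$, then $X_\infty=\vect{z}^\top\vect{f}^{S'}(\pi)+\vect{x}(p_\eta)$, and the last term is non-negative in (i) and zero in (ii). If $\eta=\infty$, then by Lemma~\ref{lem:tail}(i), almost surely and for all large $n$, the pair $(p_n,\vect{t}(\pi))$ is an option in $S'$ and $(p_n,\one-\vect{t}(\pi))$ is a dual option. Hence $X_\infty\ge\vect{z}^\top\vect{f}^{S'}$ in (i) and $X_\infty\le\vect{z}^\top\vect{f}^{S'}$ in (ii). Take expectations. \qed
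\end{proof}

Each $W(U,E)$ is the convex hull of the projected vertices of its defining polytope in the variables $\vect{v},\bchi_h$. For $p=(s,U)\in Q'$, let $O(p)$ consist of $\vect{0}$ and these projected vertices, for all $E$ compatible with $U$ such that $s\in S(E)\subseteq S'$.

Let $X\subseteq Q'$, and suppose that vectors $V(p)\in\Rnn^k$ are given for the successors $p\notin X$ of states in $X$. We always take $V(p)=\vect{0}$ outside $Q'$. A \emph{policy} $\rho$ on $X$ assigns to each $p\in X$ either an action or a \emph{stop} with a value in $O(p)$. It is \emph{proper} if, from every state of $X$, it almost surely stops or leaves $X$. Write
\[
V(p,a)=\vect{c}(p)+\textstyle\sum_{p'}\vect{P}_\M(p,a,p')V(p').
\]
A proper policy extends $V$ uniquely to a non-negative function $V_\rho$ such that $V_\rho(p)=\vect{v}$ if $\rho$ stops in $p$ with $\vect{v}$, and $V_\rho(p)=V_\rho(p,a)$ if $\rho$ plays $a$. The \emph{tests} of $\rho$ are the vectors $V_\rho(p)-V_\rho(p,a)$ and $V_\rho(p)-\vect{v}$, for $p\in X$, enabled $a$ and $\vect{v}\in O(p)$. We call $\rho$ \emph{$\vect{z}$-optimal} if $\vect{z}^\top\vect{h}\ge0$ for all its tests $\vect{h}$.

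\begin{lemma}
\label{lem:policy}
For every $\vect{z}\in\R^k$ there is a $\vect{z}$-optimal proper policy on $X$.
\end{lemma}
\begin{proof}
Stopping everywhere is proper. Among the finitely many proper policies, choose $\rho$ to maximize $\sum_{p\in X}\vect{x}(p)$, where $\vect{x}=\vect{z}^\top V_\rho$. Suppose that a test fails at $p$, and let $\rho'$ switch to the corresponding action or stop at $p$. The expected value of $\vect{x}$ after one step of $\rho'$, including the weighted payoff of that step, is at least its current value at every state, and is larger at $p$.

If $\rho'$ were improper, it would have a recurrent class in $X$ without stops. This class contains $p$, since $\rho$ is proper, and $\vect{c}$ vanishes on it. Averaging the one-step inequalities with its stationary distribution gives a contradiction. So $\rho'$ is proper. Iterating the inequalities gives $\vect{z}^\top V_{\rho'}\ge\vect{x}$, strictly at $p$, which contradicts the choice of $\rho$. \qed
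\end{proof}

\begin{lemma}
\label{lem:pareto}
Let $\Lambda$ be a set of proper policies on $Q'$ that contains a $\vect{z}$-optimal one for every $\vect{z}\ge0$. Then $\Ach(S')=\conv\{V_\rho(\pinit)\mid\rho\in\Lambda\}-\Rnn^k$.
\end{lemma}
\begin{proof}
Follow $\rho$. At a stop with a non-zero value, switch to the scheduler of Lemma~\ref{lem:tail}(ii). After any other stop, or after leaving $Q'$, play arbitrarily. This achieves at least $V_\rho(\pinit)$, and an initial random choice achieves convex combinations.

The right-hand side is closed, convex and downward closed. So for $\blam$ outside it, there is $\vect{z}\ge0$ with $\vect{z}^\top\blam>\vect{z}^\top V_\rho(\pinit)$ for all $\rho\in\Lambda$. For a $\vect{z}$-optimal $\rho$, Lemma~\ref{lem:bounds}(i) applies to $\vect{x}=\vect{z}^\top V_\rho$ and shows $\blam\notin\Ach(S')$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
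There are $2^{m+\ell}$ modes. Each has $O(k^2+\ell)$ vector variables and vector constraints of dimension at most $|\En|$. This gives the size bound.

\medskip
\noindent\textbf{(i), $\Rightarrow$.}
By Lemmas~\ref{lem:policy} and~\ref{lem:pareto}, a convex combination of vectors $V_\rho(\pinit)$ meets the bounds. Run one of these policies $\rho$ from $\pinit$. Let $\vect{y}(p,a)$ be the expected number of times it plays $a$ in $p$ before it stops or leaves $Q'$. Let $\theta_p$ be the probability that it stops in $p$ with a non-zero value $\vect{v}_p$. Flow conservation gives
\[
\vect{A}_\M^\top\vect{y}+\textstyle\sum_p\theta_p\bdelta_p\le\bdelta_{\pinit},
\qquad
V_\rho(\pinit)=\vect{C}^\top\vect{y}+\sum_p\theta_p\vect{v}_p .
\]
Lemma~\ref{lem:cone} provides $\vect{w}\in K$, supported in $S'$, with $(\vect{D}\vect{w},\vect{R}\vect{w})=\sum_p\theta_p(\bdelta_p,\vect{v}_p)$. The corresponding convex combination of the pairs $(\vect{y},\vect{w})$ is a certificate supported in $S'$.

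\medskip
\noindent\textbf{(i), $\Leftarrow$.}
By Lemma~\ref{lem:cone}, $(\vect{D}\vect{w},\vect{R}\vect{w})=\sum_o\theta_o(\bdelta_{p_o},\vect{v}_o)$ for finitely many options $o$ in $S'$ and $\theta_o>0$. Put
\[
\vect{n}(p)=\bdelta_{\pinit}(p)+\textstyle\sum_{p',a}\vect{y}(p',a)\vect{P}_\M(p',a,p).
\]
By \eqref{eq:exists}, $\out(\vect{y})+\vect{D}\vect{w}\le\vect{n}$. Consider the following rule in a state $p$. It plays $a$ with probability $\vect{y}(p,a)/\vect{n}(p)$, takes an option $o$ with $p_o=p$ with probability $\theta_o/\vect{n}(p)$, and gives up otherwise. If $\vect{n}(p)=0$ it gives up. It plays actions and takes options only in $Q'$.

Let $\vect{G}$ be the substochastic transition matrix of the rule. Then $\vect{n}=\bdelta_{\pinit}+\vect{G}^\top\vect{n}$, and the vector $\vect{n}^*$ of expected visits is the least non-negative solution of this equation. So $\vect{e}=\vect{n}-\vect{n}^*\ge0$ satisfies $\vect{e}=\vect{G}^\top\vect{e}$. Summing its entries shows that $\vect{e}$ vanishes wherever the rule can take an option or give up. It follows that $\vect{e}(p)\vect{y}(p,a)/\vect{n}(p)$ defines a circulation of $\M$ with outflow $\vect{e}$. By (E1), $\vect{c}$ vanishes on the support of $\vect{e}$.

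Consequently, option $o$ is taken with probability exactly $\theta_o$, and the expected sum of $\vect{c}$ over the steps at which actions are played is $\vect{C}^\top\vect{y}$. Realize each option by Lemma~\ref{lem:tail}(ii), and play arbitrarily after giving up. By \eqref{eq:split}, $\Exp^\sigma[\vect{f}^{S'}]\ge\vect{C}^\top\vect{y}+\vect{R}\vect{w}\gtrsim\blam$.

\medskip
\noindent\textbf{(ii), the multipliers.}
By Lemma~\ref{lem:farkas}(i), some $\vect{b}\ge0$ satisfies the second inequality in \eqref{eq:forall} if and only if
$(\vect{x}-(\one^\top\vect{z})\one)^\top\bar{\vect{D}}\vect{w}+\vect{z}^\top\bar{\vect{R}}\vect{w}\le0$
for all $\vect{w}\ge0$ with $\bar{\vect{B}}\vect{w}\le0$. By Lemma~\ref{lem:cone}, this is equivalent to
\begin{equation}
\label{eq:dualopt}
\vect{x}(p)\le\vect{z}^\top(\one-\vect{v})\quad\text{for all dual options }(p,\vect{v})\text{ in }S.
\end{equation}

\noindent\textbf{(ii), $\Leftarrow$.}
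Lemma~\ref{lem:bounds}(ii) gives $\vect{z}^\top\Exp^\sigma[\vect{f}^{S'}]\ge\vect{x}(\pinit)$ for every $\sigma$. Suppose that $\sigma$ violates all bounds. Then $\vect{z}^\top\Exp^\sigma[\vect{f}^{S'}]\le\blam^\top\vect{z}$, strictly if $\vect{z}(J)>0$. Both cases contradict \eqref{eq:bound}.

\medskip
\noindent\textbf{(ii), $\Rightarrow$.}
Apply Lemma~\ref{lem:pareto} to the MDP $\N_{S'}$ with complemented objectives. It yields vectors $\vect{v}^1,\dots,\vect{v}^N$ with
\begin{equation}
\label{eq:upper}
\{\vect{v}\mid\exists\sigma\,.\,\Exp^\sigma[\vect{f}^{S'}]\le\vect{v}\}=\conv\{\vect{v}^1,\dots,\vect{v}^N\}+\Rnn^k .
\end{equation}
As the query holds, no convex combination of the $\vect{v}^j$ is $<\lambda_i$ in all coordinates $i\in J$ and $\le\lambda_i$ in the others. Apply Lemma~\ref{lem:farkas}(ii) to this system in the coefficients of the combination. We obtain $\vect{z}\ge0$ and $t$ with
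\begin{equation}
\label{eq:sep}
\vect{z}^\top\vect{v}^j\ge t\text{ for all }j,\qquad t\ge\blam^\top\vect{z},\qquad t+\vect{z}(J)>\blam^\top\vect{z}.
\end{equation}
Define $\vect{x}(p)=\inf_\sigma\vect{z}^\top\Exp^\sigma_p[\vect{f}^{S'}]$, where the path starts in $p$. Then $\vect{x}\ge0$, and $\vect{x}$ vanishes outside $Q'$. Moreover $\vect{x}(\pinit)\ge t$, which gives \eqref{eq:bound}. For $p\in Q'$, playing $a$ and then almost optimally proves row $(p,a)$ of $\vect{A}_\M\vect{x}\le\vect{C}\vect{z}$. The other rows hold because $\vect{x}(p)=0$ there.

Finally, let $(p,\vect{v})$ be a dual option in $S$. The scheduler of Lemma~\ref{lem:tail}(ii) stays in an EC, collects no $\vect{c}$, and ensures $\vect{t}\le\one-\vect{v}$. On its paths $\vect{f}^{S'}$ equals $\vect{t}$ or $\vect{0}$. This proves \eqref{eq:dualopt}, so a suitable $\vect{b}$ exists. \qed

\section{Proofs for Section~\ref{sec:pspace}}
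\subsection{Arithmetic in Polynomial Space}
Let $n$ be the input length. A \emph{round} transforms a list of at most $2^{\poly(n)}$ rationals into another such list. Each new entry is one of the following:
\begin{itemize}
\item a constant of polynomial length;
\item the sum, difference, product or quotient of two old entries, with $x/0=0$;
\item a copy of one of two old entries, selected by the sign of a third.
\end{itemize}
The operation, the positions of its arguments and the constants must be computable in polynomial space from the input, the number of the round and the position of the new entry.

\emph{Polynomially many rounds can be simulated in polynomial space.} Indeed, store numbers as unreduced fractions. Their length grows by at most a constant factor per round, so all lists have $2^{\poly(n)}$ bits. Integer addition, multiplication and comparison need logarithmic space. Each round is therefore a transducer with work space $\poly(n)$. We compose the transducers by recomputing intermediate bits on demand, with polynomial recursion depth.

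Using binary trees, polynomially many rounds suffice for sums, products and minima of $2^{\poly(n)}$ entries, and for selecting the first candidate that passes $2^{\poly(n)}$ sign tests. By the Leibniz formula, they suffice for determinants of polynomial order, and hence for Cramer's rule. By trying all bases in parallel, they also suffice to list the vertices of a polyhedron in non-negative variables in two cases: if it has polynomially many variables, or if it is given by polynomially many independent equations.

\subsection{Proof of Lemma~\ref{lem:list}}
We may assume $k\ge2$. The elements of $O(p)$ have polynomial length and can be listed in polynomial space. So a policy on one \emph{layer} $S'\times\{U\}$ has a description of polynomial length, and its properness is a graph property.

Let $X_j=\{(s,U)\in Q'\mid|U|\ge j\}$. For $j=m+1,m,\dots,0$ we build a list $\Lambda_j$ of proper policies on $X_j$, stored with their values. The invariant is that $\Lambda_j$ contains a $\vect{z}$-optimal policy for every $\vect{z}\in\R^k$. The list $\Lambda_{m+1}$ consists of the empty policy.

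\medskip
\noindent\textbf{One level.}
Treat all $\rho\in\Lambda_{j+1}$ in parallel. A transition out of a layer with $|U|=j$ enters $X_{j+1}$ or leaves $Q'$. So $V_\rho$ supplies the outside values for each such layer. For every $U$ with $|U|=j$ and every proper policy on its layer, compute the values and the tests. This is a linear system of order $|S'|$. Let $\mathcal{T}_\rho$ list all these tests together with the $k$ unit vectors. Its length is at most a number $L=2^{\poly(n)}$ that depends neither on $j$ nor on $\rho$.

For $k-1$ vectors in $\R^k$, their \emph{cofactor vector} consists of the signed maximal minors of the matrix they form. If the vectors are independent, it spans their orthogonal complement. Let $Z_\rho$ list all sums of $k$ vectors, each of which is plus or minus the cofactor vector of $k-1$ members of $\mathcal{T}_\rho$. For each $\vect{z}'\in Z_\rho$, choose on every layer with $|U|=j$ the first $\vect{z}'$-optimal proper policy. It exists by Lemma~\ref{lem:policy}. Add the union of these policies and $\rho$ to $\Lambda_j$. This union is proper, because the second component of a state never decreases.

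\medskip
\noindent\textbf{The invariant.}
Let $\vect{z}\in\R^k$, and let $\rho\in\Lambda_{j+1}$ be $\vect{z}$-optimal. The hyperplanes orthogonal to the non-zero members of $\mathcal{T}_\rho$ cut $\R^k$ into open cells. Choose a cell whose closure contains $\vect{z}$. This closure is a full-dimensional polyhedral cone, and it is pointed because $\mathcal{T}_\rho$ contains the unit vectors. It therefore has $k$ linearly independent extreme rays. Each is spanned by plus or minus a cofactor vector. The sum $\vect{z}'$ of these $k$ vectors belongs to $Z_\rho$ and lies in the open cell.

Consequently $\vect{z}'^\top\vect{h}\ge0$ implies $\vect{z}^\top\vect{h}\ge0$ for every $\vect{h}\in\mathcal{T}_\rho$. The layer policies chosen for $\vect{z}'$ are thus $\vect{z}$-optimal, and so is their union with $\rho$.

\medskip
\noindent\textbf{Resources.}
We have $|Z_\rho|\le(2L)^{k^2}$, and hence $|\Lambda_0|\le(2L)^{k^2(m+1)}=2^{\poly(n)}$. A member of $\Lambda_j$ is addressed by the address of $\rho$, by $k$ signs and by $k(k-1)$ positions in $\mathcal{T}_\rho$. Repetitions are harmless. Each level consists of the operations listed above and takes polynomially many rounds. By Lemma~\ref{lem:pareto}, the vectors $V_\rho(\pinit)$ for $\rho\in\Lambda_0$ are as required. \qed

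\subsection{Proof of Theorem~\ref{thm:pspace}}
\noindent\textbf{(i)}
With the list of Lemma~\ref{lem:list}, the \EC-query holds in $\N_{S'}$ if and only if the polytope
\[
\bm{\theta}\ge0,\quad\textstyle\sum_j\theta_j=1,\quad0\le\varepsilon\le1,\quad
\sum_j\theta_j\vect{v}^j(i)\ge\lambda_i+\varepsilon\,[i\notin J]\ \ (i\in[k])
\]
has a vertex with $\varepsilon>0$. After adding slack variables it is given by $k+2$ independent equations. Its vertices can thus be examined in polynomially many further rounds. A \UD-query is decided by deciding its negation.

It is \PSPACE-hard to decide whether some scheduler reaches each of several given sets with probability $1$ \cite[Theorem~2]{rrs}. This gives hardness for \EC-queries and, by negation, for \UD-queries.

\medskip
\noindent\textbf{(ii)}
Enumerate the sets $S'$ and apply (i), reusing the space. For hardness, take the size bound $|S|$.

\medskip
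\noindent\textbf{(iii)}
The same enumeration finds a minimal $S'$. We then follow the directions $\Rightarrow$ of Theorem~\ref{thm:main}.

For an \EC-query, (i) gives weights $\theta_j$ for the policies in $\Lambda_0$. Compute the frequencies and stopping probabilities of each policy by increasing $|U|$. Each layer requires one linear system of order $|S'|$, whose right-hand side is the inflow from earlier layers. For each $p$ and non-zero $\vect{v}\in O(p)$, a vector $\vect{w}$ supported in $S'$ that represents $(\bdelta_p,\vect{v})$ can be found within a single mode, by an LP of polynomial size. The certificate is a weighted sum of these data.

For a \UD-query, Lemma~\ref{lem:list} gives the vectors in \eqref{eq:upper}. In \eqref{eq:sep} we may require $t\ge0$, since the $\vect{v}^j$ are non-negative. By homogeneity, we may replace the strict inequality by $t+\vect{z}(J)-\blam^\top\vect{z}\ge1$. This system has $k+1$ variables, so we can compute $\vect{z}$. For $s\in S'$, the value $\vect{x}(s,U)$ is $\min_j\vect{z}^\top\vect{v}^j$ for the list \eqref{eq:upper} of a modified instance. That instance starts in $s$, and its objectives with index in $U$ are the constant $0$. We compute all these lists in parallel. Finally, the inequalities for $\vect{b}$ in \eqref{eq:forall} split into one system per mode, each with polynomially many variables.

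In both cases the total number of rounds is polynomial. \qed

\section{Proofs for Section~\ref{sec:lower}}
\subsection{Proof of Lemma~\ref{lem:marginal}}
For $\alpha\in\Omega^n$ and $Y=(Y_1,\dots,Y_n)$ with $Y_i\subseteq\Omega$, let $\hit(\alpha,Y)=\sum_i[\alpha_i\in Y_i]$. A \emph{rectangle} $\mathcal{A}\times\mathcal{Y}$ of such pairs is \emph{admissible} if $\hit\ne1$ on all of it. The \emph{weight} of a set of pairs is $2^{-qn}$ times the number of its pairs with $\hit=0$. The set of all pairs has weight $(q/2)^n$. Put $L=\lceil\log q\rceil$.

\medskip
\noindent\textbf{Admissible rectangles have weight at most $(L+1)^n$.}
We use induction on $n$, and the case $n=0$ is clear. For $\gamma\in\Omega$ and $T\subseteq\Omega$, let $\mathcal{A}_\gamma$ and $\mathcal{Y}_T$ be the sections of $\mathcal{A}$ and $\mathcal{Y}$ with last coordinate $\gamma$ and $T$. The rectangles
\[
R_\gamma=\mathcal{A}_\gamma\times\textstyle\bigcup_{T\not\ni\gamma}\mathcal{Y}_T,
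\qquad
R_T=\bigl(\bigcup_{\gamma\notin T}\mathcal{A}_\gamma\bigr)\times\mathcal{Y}_T
\]
are admissible in dimension $n-1$.

Fix $(\alpha',Y')$ of dimension $n-1$ with $\hit=0$. Let $P=\{\gamma\mid\alpha'\in\mathcal{A}_\gamma\}$ and $P'=\{T\mid Y'\in\mathcal{Y}_T\}$. This pair has $|P||P'|$ extensions in $\mathcal{A}\times\mathcal{Y}$. Suppose there is at least one. Admissibility forces $\gamma\notin T$ for all $\gamma\in P$ and $T\in P'$. Hence $(\alpha',Y')$ lies in $R_\gamma$ for all $\gamma\in P$ and in $R_T$ for all $T\in P'$, and $|P'|\le2^{q-|P|}$. Distinguishing $|P|\le L$ from $|P|>L$ gives
\[
2^{-q}|P||P'|\le L\,2^{-q}|P'|+|P|/q .
\]
Summing over $(\alpha',Y')$, the weight of $\mathcal{A}\times\mathcal{Y}$ is at most
\[
L\,2^{-q}\textstyle\sum_T\operatorname{weight}(R_T)+\frac1q\sum_\gamma\operatorname{weight}(R_\gamma)\le(L+1)(L+1)^{n-1}.
\]

\noindent\textbf{From inequalities to rectangles.}
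For fixed $Y$,
\[
(\hit(\alpha,Y)-1)^2=1-\textstyle\sum_i[\alpha_i\in Y_i]+2\sum_{i<i'}[\alpha_i\in Y_i][\alpha_{i'}\in Y_{i'}]
\]
is an affine function of $\vect{e}_\alpha$, and this function is non-negative on $\Mar$. Let a polyhedron with $N$ inequalities be mapped affinely onto $\Mar$, and choose a preimage $\vect{u}_\alpha$ of each $\vect{e}_\alpha$. By Lemma~\ref{lem:farkas}(i),
\[
(\hit(\alpha,Y)-1)^2=\textstyle\sum_{j=0}^N\xi_j(Y)\,\zeta_j(\alpha),
\]
where $\xi_j\ge0$, $\zeta_0=1$, and $\zeta_j(\alpha)\ge0$ is the slack of the $j$th inequality at $\vect{u}_\alpha$. The $N+1$ rectangles $\{\zeta_j>0\}\times\{\xi_j>0\}$ are admissible and cover all pairs with $\hit=0$. Therefore $(N+1)(L+1)^n\ge(q/2)^n$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $\kappa$ be the least even integer with $\kappa\ge\log d$, and put $n=\lfloor d/\kappa\rfloor$. Let $\Omega$ be the set of subsets of $[\kappa]$ of size $\kappa/2$, so that $2^\kappa/(\kappa+1)\le q\le2^\kappa\le4d$. We say that the tuple $(i,i',\gamma,\gamma')$ \emph{assigns} $\gamma$ to $i$ and $\gamma'$ to $i'$. Both MDPs below have size polynomial in $d$. Each has one objective for every $(i,j)\in[n]\times[\kappa]$ and one for every tuple.

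\medskip
\noindent\textbf{The general case.}
From $\sinit$, the MDP moves to a uniformly random pair $i<i'$. There the scheduler chooses $(\gamma,\gamma')$ and moves to the state $(i,i',\gamma,\gamma')$, which returns to $\sinit$. Let $X_{ij}$ be the set of tuples that assign to $i$ a set containing $j$. Objective $(i,j)$ is $\square(S\setminus X_{ij})$ for $\min(m,n\kappa)$ of these indices, and $\neg\square\lozenge X_{ij}$ for the others, of which there are at most $\ell$. The objective of a tuple is the lim\,inf frequency of its state.

Almost surely, every pair $i<i'$ has frequency $1/(3\binom n2)$. So some $\gamma$ is assigned to $i$ infinitely often, and the objectives $(i,j)$ with $j\in\gamma$ fail. Thus at most $n\kappa/2$ objectives $(i,j)$ hold. If equality holds, then only one set $\alpha_i$ is assigned to each $i$ infinitely often, and the tuple objectives take the value $\vect{e}_\alpha/(3\binom n2)$. Conversely, always assigning $\alpha_i$ to $i$ attains equality and this value.

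Now intersect $\Ach(S)$ with two hyperplanes: the coordinates $(i,j)$ sum to $n\kappa/2$, and the tuple coordinates sum to $1/3$. The first equation forces equality almost surely. The expected tuple vector then lies in $\Mar/(3\binom n2)$ and has sum $1/3$. By the second equation it coincides with the tuple coordinates of $\blam$. Hence the intersection projects onto $\Mar/(3\binom n2)$.

\medskip
\noindent\textbf{The acyclic case.}
For $i=1,\dots,n$ in turn, the scheduler chooses $\alpha_i\in\Omega$ and passes through a state $(i,\alpha_i)$. This state lies in the targets $G_{ij}$ with $j\in\alpha_i$. Then a pair $i<i'$ is drawn uniformly, and the scheduler chooses an absorbing state $(i,i',\gamma,\gamma')$. That state lies in $G_{ij}$ for $j\notin\gamma$ and in $G_{i'j}$ for $j\notin\gamma'$. The objectives are to reach each $G_{ij}$ and to reach each tuple.

A path visits at most $n\kappa/2+\kappa$ of the sets $G_{ij}$. Since all letters have the same size, equality holds if and only if $\gamma=\alpha_i$ and $\gamma'=\alpha_{i'}$. The pair is independent of $\alpha$. Intersect $\Ach(S)$ with the hyperplanes on which the coordinates $(i,j)$ sum to $n\kappa/2+\kappa$ and the tuple coordinates sum to $1$. As before, the intersection projects onto $\Mar/\binom n2$.

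\medskip
\noindent\textbf{Existential queries.}
In both cases, adding two equations to a linear certificate system gives a polyhedron that is mapped affinely onto $\Mar$. By Lemma~\ref{lem:marginal}, the system has size at least
\[
\Bigl(\frac{2^\kappa}{2(\kappa+1)^2}\Bigr)^n-1=2^{\,d-O(d\log\log d/\log d)} .
\]

\noindent\textbf{Universal queries.}
Take the complements of the objectives above, and let $Z$ be a linear certificate system of size $N$ for their \UD-queries. It is non-empty, since the query holds for negative bounds. A vector $\blam$ lies in the set $\Ach(S)$ of the original objectives if and only if the complemented query with strict bounds $\one-\blam$ fails. This means that $(\one-\blam)^\top\vect{z}-t$ is non-negative on $Z$.

By Lemma~\ref{lem:farkas}(i), this condition is a system of linear equations in $\blam$ and the multipliers, of which $N+1$ are required to be non-negative. So $\Ach(S)$ is a projection of a polyhedron with $N+1$ inequalities, and the existential bound applies. \qed

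\end{document}
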